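\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\ddiv}{div}

\title[H\"older continuity with $BMO^{-1}$ drift]{A short proof of H\"older continuity for advection-diffusion equations with $BMO^{-1}$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedlander and Vicol that weak solutions of a drift-diffusion equation, with $L^2$ data and divergence free drift in $L^\infty_tBMO^{-1}_x$, are H\"older continuous. A single inequality for the logarithm of the solution is tested against two solutions of the adjoint equation, and this replaces De Giorgi and Moser iteration. The argument needs only a space-time average of the $BMO$ condition. From it we recover global regularity for the associated active scalar equations, including the magneto-geostrophic equation.
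\end{abstract}

\maketitle

\section{Introduction}

A scalar which diffuses in an incompressible flow may be continuous even when the flow is very rough. The model problem is
\begin{equation}\label{eq:intro}
\partial_t\theta+v\cdot\nabla\theta=\Delta\theta,\qquad \ddiv v=0,
\end{equation}
for $t>0$ and $x\in\R^d$. Friedlander and Vicol~\cite{FV} proved that finite energy weak solutions of \eqref{eq:intro} are H\"older continuous if $v\in L^2_{t,x}\cap L^\infty_tBMO_x^{-1}$. The purpose of this paper is to give a short and elementary proof of this result, stated below as Theorem~\ref{thm:linear}.

The question comes from active scalar equations in which the velocity is one derivative more singular than the scalar. The main example is the magneto-geostrophic (MG) equation, proposed by Moffatt~\cite{Moffatt} as a model for convection in the Earth's core. The linear theorem was used in~\cite{FV}, together with a bootstrap carried out in~\cite{FVhigher}, to obtain global regularity for such equations. We give self-contained proofs of these consequences in Theorems~\ref{thm:nonlinear} and~\ref{thm:MG}.

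For drifts in $L^\infty_tW_x^{-1,\infty}$ H\"older continuity is due to Osada~\cite{Osada}. For $BMO^{-1}$ drifts we know of three proofs. The one in~\cite{FV} follows De Giorgi and Caffarelli--Vasseur~\cite{CV}. It uses a global and a local iteration over level sets, an estimate which propagates the measure of a level set in time, and a further argument to make that measure small. Seregin, Silvestre, \v Sver\'ak, and Zlato\v s~\cite{SSSZ} prove a Harnack inequality by Moser iteration, and reach weak solutions through a reverse H\"older inequality. Qian and Xi~\cite{QX} prove two-sided Gaussian bounds by the methods of Nash, Davies, and Fabes--Stroock, combined with compensated compactness in the Hardy space. See also Feng and Zhao~\cite{FZ}, who use Nash's entropy and logarithmic estimates to obtain sharp short time lower bounds for the heat kernel. The last three papers prove more than H\"older continuity, and we do not recover their additional conclusions.

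Our proof has no iteration over levels or exponents. If $0\le\theta\le1$, then a regularization $w$ of $-\log\theta$ takes values in $[0,N]$, where $N$ is at our disposal, and solves a viscous Hamilton--Jacobi equation. We test that equation against a solution $\rho$ of the adjoint of \eqref{eq:intro}, and use the resulting inequality twice. With $\rho\equiv1$ it shows that $w$ has size $\sqrt N$ in $L^2$ at some time, provided $\theta$ is not mostly small. With $\rho$ issuing from an approximate point mass it shows that $w\le N/2$ everywhere in a smaller ball shortly afterwards. This is a positive lower bound for $\theta$, so the oscillation decays.

The ingredients are classical. The logarithm goes back to Nash~\cite{Nash} and Moser~\cite{Moser}, and the comparison of $\sqrt N$ with $N$ to Kruzhkov~\cite{Kruzhkov} (see also~\cite{GI}). The $L^2$ decay of $\rho$ is Nash's. The bound for $\nabla\rho$ is that of Boccardo and Gallou\"et~\cite{BG}, and it takes the place of Nash's moment bound. Testing a Hamilton--Jacobi equation against an adjoint solution is the method of Evans~\cite{Evans}, and duality was used for H\"older estimates with fractional diffusion by Kiselev and Nazarov~\cite{KN}. As in~\cite{FV,SSSZ}, we subtract from the potential of $v$ its mean over a ball. What we have not found in the literature is the combination, in which one inequality serves both as the logarithmic estimate and as the local maximum principle.

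Two points in~\cite{FV} need care. The first concerns the time at which the $BMO$ bound begins (Remark~\ref{rem:endpoint}). The second is a symbol estimate for the MG operator which does not hold (Section~\ref{sec:MG}). We avoid it because our proof requires the $BMO$ condition only on average in time.

{\bf Organization of the paper.} Section~\ref{sec:linear} contains the entire proof of the linear theorem. In Section~\ref{sec:nonlinear} we deduce global regularity for active scalar equations, and in Section~\ref{sec:MG} we treat the MG equation. The Appendix gives the example needed for Remark~\ref{rem:endpoint}.

\section{H\"older continuity for the linear equation}\label{sec:linear}

Let $v\in L^2((0,\infty)\times\R^d)$ be divergence free, and suppose that $v_j=\partial_iV_{ij}$ for a locally integrable matrix $V$. Repeated indices are summed. We consider
\begin{equation}\label{eq:linear}
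L\theta:=\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0,\qquad\theta(0)=\theta_0.
\end{equation}
A \emph{weak solution} is a distributional solution $\theta\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$, normalized to be weakly continuous in time with values in $L^2$. Note that $v\cdot\nabla\theta\in L^1_{t,x}$. No energy inequality is assumed.

\begin{theorem}[\bf H\"older continuity]\label{thm:linear}
Let $\theta$ be a weak solution of \eqref{eq:linear} with $\theta_0\in L^2(\R^d)$, and let $V\in L^\infty([t_0,\infty);BMO(\R^d))$ for some $t_0\ge0$. Then there is $\alpha>0$, depending only on $d$ and on this norm of $V$, such that $\theta\in C^\alpha([t_1,\infty)\times\R^d)$ for every $t_1>t_0$.
\end{theorem}

\begin{remark}\label{rem:endpoint}
In \cite[Theorem 2.1]{FV} the conclusion is printed with $t_1=t_0>0$, while the proof there uses the $BMO$ bound on $[t_0/2,\infty)$. Under that hypothesis Theorem~\ref{thm:linear} gives the printed conclusion. If the bound starts only at $t_0$, then $\theta(t_0)$ may be discontinuous, as we show in the Appendix. Thus the restriction $t_1>t_0$ cannot be removed.
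\end{remark}

{\bf Notation.} We write $Q_r(t,x)=(t-r^2,t]\times B_r(x)$, and omit the center when it is the origin. The mean of $V(s,\cdot)$ over a ball $B$ is $\overline V_B(s)$. Unmarked integrals and norms are over $\R^d$. A \emph{density} is a function $0\le\psi\in C_0^\infty$ with $\int\psi=1$. We fix $q=4d+4$.

The John--Nirenberg inequality~\cite{Stein} states that $\|f-\overline f_B\|_{L^q(B)}\le C|B|^{1/q}\|f\|_{BMO}$. Hence there is $K$ such that
\begin{equation}\label{eq:K}
\frac1{|Q_r|}\iint_{Q_r(t,x)}\big|V-\overline V_{B_r(x)}\big|^q\le K^q
\quad\text{whenever $r\le1$ and $t-r^2\ge t_0$.}
\end{equation}
This is all that we use about $V$, so \emph{Theorem~\ref{thm:linear} holds under \eqref{eq:K} alone}, with $\alpha=\alpha(d,K)$.

\subsection{Boundedness and reduction to smooth drifts}

Call a divergence free drift \emph{smooth} if it is bounded together with all its derivatives. For such a drift, \eqref{eq:linear} and the adjoint problem
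\begin{equation}\label{eq:adjoint}
\partial_s\rho+v\cdot\nabla\rho+\Delta\rho=0\quad(s<t),\qquad\rho(t)=\psi,
\end{equation}
have, for $C_0^\infty$ data, smooth solutions which decay rapidly in $x$ and obey the maximum principle~\cite{Friedman}. Integration by parts gives
\begin{equation}\label{eq:identities}
\frac d{ds}\int\rho f=\int\rho\,Lf,\qquad
\frac d{ds}\int\beta(\rho)=\int\beta''(\rho)|\nabla\rho|^2,
\end{equation}
for smooth $f$ and $\beta$ with $\beta(0)=0$. In particular $\int\rho$ is constant and $\|\rho(s)\|_2\le\|\psi\|_2$.

Suppose that $\psi$ is a density. By Nash's inequality $\|f\|_2^{2+4/d}\le C\|\nabla f\|_2^2\|f\|_1^{4/d}$ (see~\cite{Nash}), the function $Y(\sigma)=\|\rho(t-\sigma)\|_2^2$ satisfies $Y'=-2\|\nabla\rho\|_2^2\le-cY^{1+2/d}$. Therefore
\begin{equation}\label{eq:nash}
\|\rho(s)\|_2\le C(d)\,(t-s)^{-d/4}.
\end{equation}

Return now to $v\in L^2_{t,x}$. Let $v_n$ and $V_n$ be space-time mollifications of $v$ and $V$, obtained by averaging over later times only. Then $v_n$ is smooth and $v_n\to v$ in $L^2_{t,x}$. By Minkowski's inequality, if $V$ satisfies \eqref{eq:K} then so does $V_n$, with the same $K$. Let $\theta_n$ be the solution with drift $v_n$ and data $\theta_{0,n}\in C_0^\infty$, where $\theta_{0,n}\to\theta_0$ in $L^2$ and $\|\theta_{0,n}\|_2\le\|\theta_0\|_2$.

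\begin{lemma}[\bf Approximation and boundedness]\label{lem:approx}
Let $\theta$ be a weak solution of \eqref{eq:linear}. For every $t>0$ we have $\theta_n(t)\to\theta(t)$ in distributions, and $\|\theta_n(t)\|_\infty\le C(d)\,t^{-d/4}\|\theta_0\|_2$. Hence $\theta(t)$ obeys the same bound.
\end{lemma}

\begin{proof}
Let $\rho_n$ solve \eqref{eq:adjoint} with drift $v_n$ and a density $\psi$. Then $\int\psi\,\theta_n(t)=\int\rho_n(0)\theta_{0,n}$, and the bound follows from \eqref{eq:nash}. Using $\rho_n$ as a test function in the equation for $\theta$, we also find
\[
\int\psi\,(\theta-\theta_n)(t)=\int\rho_n(0)(\theta_0-\theta_{0,n})+\int_0^t\!\!\int\rho_n\,(v_n-v)\cdot\nabla\theta .
\]
The right side tends to zero, since $\|\rho_n(0)\|_2\le\|\psi\|_2$ and $|\rho_n|\le\|\psi\|_\infty$. Densities span $C_0^\infty$, so the proof is complete.
\end{proof}

\subsection{Two local inequalities}

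In the next three lemmas $v$ and $V$ are smooth on $[-1,0]\times\R^d$, and \eqref{eq:K} holds on the cylinder $Q_1$. Thus
\[
H=1+\big|V-\overline V_{B_1}\big|\qquad\text{satisfies}\qquad\|H\|_{L^q(Q_1)}\le C.
\]
Constants depend only on $d$ and $K$, and on the cutoff $\eta$ when one appears.

\begin{lemma}[\bf The logarithmic inequality]\label{lem:log}
Let $N\ge1$, and let $w$ be smooth, with $0\le w\le N$ and $Lw=-|\nabla w|^2$ in $Q_1$. Let $\rho\ge0$ be a smooth solution of the equation in \eqref{eq:adjoint}, and let $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$. Then
\begin{equation}\label{eq:log}
\frac d{ds}\int\rho\,\eta^2w+\frac12\int\rho\,\eta^2|\nabla w|^2\le CN\int_{B_1}\big(H^2\rho+H|\nabla\rho|\big).
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{eq:identities}, with $f=\eta^2w$, reads
\[
\frac d{ds}\int\rho\,\eta^2w+\int\rho\,\eta^2|\nabla w|^2
=\int\rho w\,v\cdot\nabla\eta^2-\int\rho\big(w\Delta\eta^2+2\nabla\eta^2\cdot\nabla w\big).
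\]
The drift term equals $-\int(V-\overline V_{B_1})_{ij}\,\partial_i(\rho w\,\partial_j\eta^2)$. Hence the right side is at most
\[
C\int_{B_1}H\big(N\rho+N|\nabla\rho|+\eta\rho|\nabla w|\big).
\]
To finish, use $CH\eta|\nabla w|\le\frac12\eta^2|\nabla w|^2+\frac12C^2H^2$ and $H,N\ge1$.
\end{proof}

The second inequality says that the right side of \eqref{eq:log} contributes little over a short time, however concentrated $\psi$ may be.

\begin{lemma}[\bf The adjoint inequality]\label{lem:adjoint}
Let $-1\le s<t\le0$, and let $\rho$ solve \eqref{eq:adjoint} with a density $\psi$. Then, with $Z=(s,t)\times B_1$,
\[
\iint_Z\big(H^2\rho+H|\nabla\rho|\big)\le C(t-s)^{1/8}.
\]
\end{lemma}

\begin{proof}
Let $\delta=1/(2d)$. The function $\beta(\rho)=(1+\rho)^{1-\delta}-1$ lies between $0$ and $\rho$, so \eqref{eq:identities} gives
\begin{equation}\label{eq:BG}
\delta(1-\delta)\iint_Z\frac{|\nabla\rho|^2}{(1+\rho)^{1+\delta}}\le\int\beta(\rho(s))\le1.
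\end{equation}
By \eqref{eq:nash}, at time $t-\sigma$ we have $\int\rho^{1+2\delta}\le\|\rho\|_1^{1-2\delta}\|\rho\|_2^{4\delta}\le C\sigma^{-1/2}$. H\"older's inequality, with exponents $q/2$ and $(1+2\delta)/(1+\delta)$, now yields
\[
J:=\iint_ZH^2(1+\rho)^{1+\delta}\le\|H\|_{L^q(Q_1)}^2\Big(\iint_Z(1+\rho)^{1+2\delta}\Big)^{\frac{1+\delta}{1+2\delta}}\le C(t-s)^{1/4}.
\]
Finally $\iint_ZH^2\rho\le J$, while $\iint_ZH|\nabla\rho|\le CJ^{1/2}$ by \eqref{eq:BG} and Cauchy--Schwarz.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lemma}[\bf Oscillation]\label{lem:osc}
There are $r_0,\gamma\in(0,1)$, depending only on $d$ and $K$, such that every smooth solution of $L\theta=0$ in $\overline{Q}_1$ satisfies $\osc_{Q_{r_0}}\theta\le\gamma\osc_{Q_1}\theta$.
\end{lemma}

\begin{proof}
Normalize so that $\inf_{Q_1}\theta=0$ and $\sup_{Q_1}\theta=1$. We shall choose $\tau\in(0,1/16]$ and $N\ge1$ at the end; no constant $C$ depends on them. Let $S$ be the set of times $s\in(-3\tau,-2\tau)$ at which $\theta(s)\ge1/2$ on at least half of $B_{1/2}$. Replacing $\theta$ by $1-\theta$ if necessary, we may assume that $|S|\ge\tau/2$. The function
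\[
w=-\log\big(e^{-N}+(1-e^{-N})\theta\big)
\]
satisfies $0\le w\le N$ and $Lw=-|\nabla w|^2$ in $Q_1$, and $w\le1$ wherever $\theta\ge1/2$.

First apply \eqref{eq:log} with $\rho\equiv1$ and with $\eta=1$ on $B_{1/2}$. Integrating in time gives $\int_{-1}^0\int_{B_{1/2}}|\nabla w|^2\le CN$. Hence $\int_{B_{1/2}}|\nabla w(s)|^2\le CN/\tau$ for some $s\in S$. Since $w(s)\le1$ on half of $B_{1/2}$, the Poincar\'e inequality implies
\begin{equation}\label{eq:goodtime}
\|w(s)\|_{L^2(B_{1/2})}\le C\sqrt{N/\tau}.
\end{equation}

Next let $t\in(-\tau,0]$, so that $\tau\le t-s\le3\tau$, and let $\psi$ be a density supported in $B_{1/4}$. Apply \eqref{eq:log} with the solution $\rho$ of \eqref{eq:adjoint}, and with $\eta\in C_0^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Integrating from $s$ to $t$, and using Lemma~\ref{lem:adjoint}, \eqref{eq:nash}, and \eqref{eq:goodtime}, we obtain
\[
\int\psi\,w(t)\le\|\rho(s)\|_2\|w(s)\|_{L^2(B_{1/2})}+C\tau^{1/8}N\le C\tau^{-(d+2)/4}\sqrt N+C\tau^{1/8}N.
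\]
Fix $\tau$ so that the last term is at most $N/4$, and then $N$ so that the preceding term is at most $N/4$. As $\psi$ is arbitrary, $w\le N/2$ on $(-\tau,0]\times B_{1/4}$. On this set, therefore, $\theta\ge e^{-N/2}-e^{-N}$. The lemma follows with $r_0=\sqrt\tau$ and $\gamma=1-e^{-N/2}+e^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $R^2=\min\{1,(t_1-t_0)/2\}$ and $t\ge t_1$. By Lemma~\ref{lem:approx}, $\theta_n$ is bounded on $Q_R(t,x)$ uniformly in $n$, $t$, and $x$. The parabolic change of variables that maps $Q_r(t,x)$ to $Q_1$ preserves the form of the equation and the average in \eqref{eq:K}. Applying Lemma~\ref{lem:osc} at the radii $Rr_0^k$, $k\ge0$, we get
\[
\osc_{Q_r(t,x)}\theta_n\le C(d,K,t_0,t_1)\,\|\theta_0\|_2\,r^{2\alpha}\quad(r\le R),\qquad 2\alpha=\min\Big\{1,\frac{\log\gamma}{\log r_0}\Big\}.
\]
Thus $\theta_n$ is bounded in $C^\alpha([t_1,\infty)\times\R^d)$. A subsequence converges locally uniformly, and by Lemma~\ref{lem:approx} its limit is $\theta$.
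\end{proof}

\begin{remark}
The proof also applies when $\Delta$ is replaced by $\ddiv(a\nabla\,\cdot\,)$, with $a$ bounded, measurable, and uniformly elliptic. Then $Lw=-a\nabla w\cdot\nabla w$, and the term $\rho w\ddiv(a\nabla\eta^2)$ in Lemma~\ref{lem:log} is integrated by parts like the drift term. In Lemma~\ref{lem:approx} one mollifies $a$ as well. The extra error $\iint(a_n-a)\nabla\theta\cdot\nabla\rho_n$ tends to zero because $\nabla\rho_n$ is bounded in $L^2_{t,x}$.
\end{remark}

\section{Smoothness for the active scalar equation}\label{sec:nonlinear}

We turn to the problem
\begin{equation}\label{eq:nonlinear}
\partial_t\theta+u\cdot\nabla\theta=\Delta\theta,\qquad u_j=\partial_iT_{ij}\theta,\qquad\theta(0)=\theta_0,
\end{equation}
where the $T_{ij}$ are real Fourier multiplier operators with bounded symbols and $\partial_i\partial_jT_{ij}=0$. If $\theta\in L^2_t\dot H^1_x$, then $u\in L^2_{t,x}$ is divergence free, so weak solutions are defined as before and Lemma~\ref{lem:approx} applies to them with $v=u$ and $V=T\theta$.

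Let $\mathrm{Id}=P_0+\sum_{\lambda=1,2,4,\dots}P_\lambda$ be a Littlewood--Paley decomposition, with $P_0$ localized to $|k|<1$ and $P_\lambda$ to $\lambda/2\le|k|\le2\lambda$. We assume that
\begin{equation}\label{eq:blocks}
P_\lambda T_{ij}f=G^\lambda_{ij}*f,\qquad\sup_{\lambda\ge1}\|G_{ij}^\lambda\|_{L^1(\R^d)}<\infty.
\end{equation}
This covers the class considered in~\cite{FV}, namely Calder\'on--Zygmund operators of convolution type, bounded on $L^2$ and from $L^\infty$ to $BMO$. Indeed, for these $\|P_\lambda Tf\|_\infty\le C\|Tf\|_{BMO}\le C\|f\|_\infty$.

\begin{theorem}[\bf Active scalars]\label{thm:nonlinear}
Assume \eqref{eq:blocks} and let $\theta_0\in L^2(\R^d)$. Then \eqref{eq:nonlinear} has a global Leray--Hopf weak solution, and every weak solution belongs to $C^\infty((0,\infty)\times\R^d)$.
\end{theorem}

In this section constants may depend on $T$, on the solution, and on $t_0$. By Bernstein's inequality, $P_0V$ and its spatial derivatives are bounded in terms of $\|\theta\|_{L_t^\infty L^2_x}$.

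\begin{lemma}[\bf The averaged $BMO$ bound]\label{lem:K}
If $\theta$ is a weak solution of \eqref{eq:nonlinear}, then for every $t_0>0$ the matrix $V=T\theta$ satisfies \eqref{eq:K} with some $K$.
\end{lemma}

For Calder\'on--Zygmund operators this is immediate from the boundedness of $\theta$. The following argument is needed only for Section~\ref{sec:MG}.

\begin{proof}
Fix $r\le1$ and an interval $I\subset(t_0,\infty)$ of length $r^2$. On $I$ we have $|\theta|\le C$. Set
\[
[f]_p=\sup_x\Big(r^{-d-2}\iint_{I\times B_r(x)}|f|^p\Big)^{1/p},\qquad e=r[\nabla\theta]_2<\infty.
\]
These norms are invariant under spatial translations, so \eqref{eq:blocks} gives $\|P_\lambda V\|_\infty\le C$ and $[P_\lambda V]_2\le C\lambda^{-1}[\nabla\theta]_2$. Hence $[P_\lambda V]_q\le C(e/\lambda r)^{2/q}$, which we sum over $\lambda>1/r$. The remaining part $V^\flat=P_0V+\sum_{1\le\lambda\le1/r}P_\lambda V$ satisfies $|\nabla V^\flat|\le C/r$. For any $x_0$, the matrix $W=V-V^\flat(t,x_0)$ therefore obeys
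\begin{equation}\label{eq:W}
\Big(r^{-d-2}\iint_{I\times B_{2r}(x_0)}|W|^q\Big)^{1/q}\le C(1+e^{2/q}).
\end{equation}
Let $\eta\in C_0^\infty(B_{2r}(x_0))$ be a standard cutoff, equal to $1$ on $B_r(x_0)$, and multiply \eqref{eq:nonlinear} by $\eta^2\theta$. This is justified by mollifying in $x$, because $\theta$ is bounded and $u\cdot\nabla\theta\in L^1_{t,x}$. We obtain
\begin{align*}
\int_I\!\int\eta^2|\nabla\theta|^2&\le Cr^d-\frac12\int_I\!\int W_{ij}\,\partial_i(\theta^2\partial_j\eta^2)\\
&\le Cr^d+\frac12\int_I\!\int\eta^2|\nabla\theta|^2+\frac C{r^2}\iint_{I\times B_{2r}(x_0)}|W|^2.
\end{align*}
Taking the supremum over $x_0$ and using \eqref{eq:W} gives $e^2\le C(1+e^{4/q})$. Since $q>2$, it follows that $e\le C$, and then \eqref{eq:W} implies \eqref{eq:K}.
\end{proof}

\begin{lemma}[\bf From H\"older to smooth]\label{lem:smooth}
If a weak solution of \eqref{eq:nonlinear} lies in $L^\infty([t_0,\infty);C^\alpha)$, with $t_0>0$ and $0<\alpha<1$, then it is smooth for $t>t_0$.
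\end{lemma}

\begin{proof}
By \eqref{eq:blocks} we have $\|P_\lambda V\|_\infty\le C\lambda^{-\alpha}$. Thus $V$, and with it the mollifications $V_n$, are bounded in $L^\infty([t_0,\infty);C^\alpha)$. Let $G$ be the kernel of $P_\lambda$ centered at a point $x$, as a function of the integration variable. For smooth Lipschitz $f$, two integrations by parts give
\[
P_\lambda(v_n\cdot\nabla f)(x)=\int\big(V_n-V_n(x)\big)_{ij}\,\partial_i\big((f-f(x))\,\partial_jG\big),
\]
so that $\|P_\lambda(v_n\cdot\nabla f)\|_\infty\le C\lambda^{1-\alpha}\|\nabla f\|_\infty$.

Take $f=\chi(t)\theta_n$ with $\chi\in C_0^\infty((t_0,\infty))$, and put $A=\|\nabla f\|_{L^\infty_{t,x}}<\infty$. We have $(\partial_t-\Delta)f=\chi'\theta_n-v_n\cdot\nabla f$. Duhamel's formula and the bound $\|e^{t\Delta}P_\lambda g\|_\infty\le Ce^{-c\lambda^2t}\|P_\lambda g\|_\infty$ (see \cite[Lemma 2.4]{BCD}) yield
\[
\|P_\lambda f\|_{L^\infty_{t,x}}\le C\lambda^{-1-\alpha}(1+A),
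\]
with $C$ independent of $n$. Splitting $\nabla f$ at a frequency $\Lambda\ge1$ gives $A\le C\Lambda+C\Lambda^{-\alpha}(1+A)$, and a large $\Lambda$ shows that $A\le C$. Letting $n\to\infty$, we find that $\chi\theta\in L^\infty_tC^{1+\alpha}_x$. By \eqref{eq:blocks}, both $\nabla\theta$ and $u$ are then bounded on compact time intervals in $(t_0,\infty)$.

On such intervals, for every integer $m\ge0$,
\[
\|u\cdot\nabla\theta\|_{H^m}\le C\big(\|u\|_\infty\|\nabla\theta\|_{H^m}+\|\nabla\theta\|_\infty\|u\|_{H^m}\big)\le C\|\theta\|_{H^{m+1}}.
\]
Hence if $\theta\in L^2_tH_x^{m+1}$ locally in time, the energy estimate for the heat equation gives $\theta\in L^2_tH_x^{m+2}\cap L^\infty_tH_x^{m+1}$ locally in time. By induction from $m=0$ this holds for all $m$. Smoothness in time follows from the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonlinear}]
Every weak solution is H\"older continuous for positive time, by Lemma~\ref{lem:K} and Theorem~\ref{thm:linear} under the hypothesis \eqref{eq:K}. It is then smooth by Lemma~\ref{lem:smooth}.

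For existence, let $\Pi_n$ be the Fourier projection onto $|k|\le n$. Solve the ordinary differential equation $\partial_t\theta^n+\Pi_n\ddiv(u^n\theta^n)=\Delta\theta^n$ in $\Pi_nL^2$, with $u_j^n=\partial_iT_{ij}\theta^n$ and $\theta^n(0)=\Pi_n\theta_0$. The energy identity shows that $\theta^n$ is global and bounded in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$. Hence $u^n$ is bounded in $L^2_{t,x}$, and $\partial_t\theta^n$ in $L^2_tH_x^{-m}$ for $m>1+d/2$. By the Aubin--Lions lemma, along a subsequence $\theta^n\to\theta$ strongly in $L^2_{\rm loc}$, while $u^n\to u$ weakly in $L^2_{t,x}$. The product $u^n\theta^n$ therefore passes to the limit. So $\theta$ is a weak solution, and it inherits the energy inequality.
\end{proof}

\section{Smoothness for the MG equation}\label{sec:MG}

The MG equation is posed on $\R^2\times\T$, with $\T=\R/2\pi\mathbb Z$, and reads
\begin{equation}\label{eq:MG}
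\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\qquad u=M\theta,
\end{equation}
where $\kappa>0$. For $k\in\R^2\times\mathbb Z$ with $k_3\neq0$, the symbol of $M$ is
\begin{equation}\label{eq:symbol}
\widehat M(k)=\frac1{D(k)}
\begin{pmatrix}
ak_2k_3|k|^2-bk_1k_2^2k_3\\
-ak_1k_3|k|^2-bk_2^3k_3\\
bk_2^2(k_1^2+k_2^2)
\end{pmatrix},
\qquad D(k)=a^2k_3^2|k|^2+b^2k_2^4.
\end{equation}
The constants $a,b>0$ measure the rotation and the mean magnetic field. Following~\cite{FV}, we set $\widehat M(k_1,k_2,0)=(0,0,\widehat M_3(k_1,k_2,1))$. Since $k\cdot\widehat M(k)=0$, the operators $T_{ij}=\partial_i\Delta^{-1}M_j$ satisfy $u_j=\partial_iT_{ij}\theta$ and $\partial_i\partial_jT_{ij}=0$.

In~\cite{FV} the boundedness of $T_{ij}$ from $L^\infty$ to $BMO$ is deduced from the assertion that $\widehat M/|k|$ is a H\"ormander symbol of order zero. However, at $k=(\lambda,z\sqrt\lambda,1)$ the ratio $\widehat M_2/|k|$ tends to $-a/(a^2+b^2z^4)$ as $\lambda\to\infty$. It thus varies by a fixed amount over a distance $\sqrt\lambda$, and its gradient is not $O(1/|k|)$. We verify \eqref{eq:blocks} instead, viewing functions on $\R^2\times\T$ as periodic functions on $\R^3$.

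\begin{lemma}[\bf The MG operator]\label{lem:MG}
The operators $T_{ij}=\partial_i\Delta^{-1}M_j$ have bounded symbols and satisfy \eqref{eq:blocks}.
\end{lemma}

\begin{proof}
Let $\varphi_0\in C_0^\infty((-1,1))$ be even and equal to $1$ on $[-1/2,1/2]$, and put $\varphi(\xi)=\varphi_0(\xi/2)-\varphi_0(\xi)$. We take $\varphi(|k|/\lambda)$ as the symbol of $P_\lambda$, and extend the symbol of $M$ to $\R^3$ as
\begin{equation}\label{eq:extension}
\varphi_0(k_3)\widehat M(k_1,k_2,0)+\sum_{\mu=1,2,4,\dots}\varphi(k_3/\mu)\widehat M(k),
\end{equation}
with \eqref{eq:symbol} used for real $k_3$ in the sum. Fix $\lambda\ge1$. Only terms with $\mu\le4\lambda$ contribute to $P_\lambda T_{ij}$. Split each of them by the partition
\[
1=\varphi_0(k_2/\nu)+\sum_{\sigma=\nu,2\nu,4\nu,\dots}\varphi(k_2/\sigma),\qquad\nu=\sqrt{\lambda\mu},
\]
assigning $\sigma=\nu$ to the first piece. Again only $\sigma\le4\lambda$ contribute.

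In the variables $(k_1/\lambda,k_2/\sigma,k_3/\mu)$ each piece is supported in a fixed ball, and on its support the cutoffs and $\lambda k_i/|k|^2$ have bounded derivatives of every order. Since $\lambda\mu\le\sigma^2$, the polynomial $D/\sigma^4$ has bounded coefficients. It is also bounded below on the support, thanks to $k_3^2|k|^2$ for the first piece and to $k_2^4$ for the others. Each monomial in the numerators of \eqref{eq:symbol} has degree four and is divisible by $k_3$ or by $k_2^2$, so its coefficient is $O(\lambda^3\mu+\lambda^2\sigma^2)=O(\lambda^2\sigma^2)$.

Each piece of the symbol of $P_\lambda T_{ij}$ is thus $\lambda\sigma^{-2}$ times a function which, in the new variables, lies in a bounded subset of $C_0^\infty$. Its kernel has $L^1(\R^3)$ norm at most $C\lambda\sigma^{-2}$. The sum over $\sigma$ is at most $C/\mu$, and the sum over $\mu$ is at most $C$. The first term of \eqref{eq:extension} is treated exactly as the term $\mu=1$, because $k_1^2+k_2^2+1\ge|k|^2$ on its support.

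This proves \eqref{eq:blocks}, and also bounds the symbols for $|k|\ge1$. If $k\in\R^2\times\mathbb Z$ and $|k|<1$, then $k_3=0$ and $|\widehat M(k)|\le C|k|^4$.
\end{proof}

\begin{theorem}[\bf The MG equation]\label{thm:MG}
For every $\theta_0\in L^2(\R^2\times\T)$, equation \eqref{eq:MG} has a global weak solution with data $\theta_0$, and every such solution is $C^\infty$ for $t>0$.
\end{theorem}

\begin{proof}
Rescaling time and $M$, we may take $\kappa=1$. Lemma~\ref{lem:osc} applies as it stands to periodic functions on $\R^3$. In Lemma~\ref{lem:approx} we solve \eqref{eq:adjoint} on $\R^2\times\T$. There the embedding $H^1\subset L^6$ gives $\|f\|_2^{10/3}\le C\|f\|_{H^1}^2\|f\|_1^{4/3}$, whence $Y'\le2Y-cY^{5/3}$. This yields \eqref{eq:nash} for $t-s\le1$, and since $Y$ is nonincreasing, $\|\theta_n(t)\|_\infty\le C(1+t^{-3/4})\|\theta_0\|_2$. With this bound and Lemma~\ref{lem:MG}, the proofs of Theorems~\ref{thm:linear} and~\ref{thm:nonlinear} go through unchanged.
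\end{proof}

\appendix
\section{Loss of continuity at $t=t_0$}

We justify Remark~\ref{rem:endpoint} with $d=3$ and $t_0=1$. The drift pushes a positive and a negative bump together faster than they can diffuse, in the spirit of Silvestre, Vicol, and Zlato\v s~\cite{SVZ}.

Let $U\in C_0^\infty(B_{1/2}(e_1)\cup B_{1/2}(-e_1))$ be divergence free, symmetric under reflection in $\{x_1=0\}$, and equal to $e_1$ on $B_{1/4}(e_1)$. With $\ell(t)=(1-t)^{1/3}$, put $v=\ell'U(x/\ell)$ for $t<1$ and $v=0$ for $t\ge1$. Let $V_{ij}=\partial_i\Delta^{-1}v_j$. For $t<1$ we have $\|v(t)\|_2^2=C(1-t)^{-1/3}$ and $\|V(t)\|_2^2=C(1-t)^{1/3}$. Thus $V\in L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ and $V=0$ for $t\ge1$, so all the hypotheses printed in \cite[Theorem 2.1]{FV} hold.

Choose $\theta_0\in C_0^\infty$ odd in $x_1$, nonnegative for $x_1>0$, and at least $1$ on $B_{1/4}(e_1)$. Let $\theta$ be the classical solution for $t<1$, continued by the heat equation from its weak limit at $t=1$. It is a bounded weak solution, odd in $x_1$.

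The function $h(y)=(1-16|y|^2)_+^3$ satisfies $y\cdot\nabla h\le0$ and $-\Delta h\le C_0h$. Let $y=x/\ell-e_1$ and $m(t)=\exp(-C_0\int_0^t\ell^{-2})\ge e^{-3C_0}$. Since $\ell'<0$,
\[
L\big(m\,h(y)\big)=m'h-m\frac{\ell'}{\ell}\,y\cdot\nabla h-\frac m{\ell^2}\Delta h\le0.
\]
By the maximum principle, $\theta\ge m\,h(y)\ge0$ for $x_1>0$ and $t<1$.

Now fix $t<1$, write $\ell=\ell(t)$, and let $\phi(x)=g(x/|x|)\chi(x/\ell)$. Here $g\ge0$ is smooth, supported in $\{x_1>0\}$, and equal to $1$ on the directions which meet $B_{1/2}(e_1)$, while $0\le\chi\in C_0^\infty$ equals $1$ on $B_2$. Then $\phi\in W^{2,1}(\R^3)$ and $\|\Delta\phi\|_1=C\ell$. Moreover $v(s)\cdot\nabla\phi=0$ for all $s\ge t$. Therefore
\[
\int\theta(1)\phi\ge\int\theta(t)\phi-C(1-t)\ell\ge c\ell^3-C\ell^4.
\]
If $\theta(1)$ were continuous, it would vanish at the origin by oddness, and the left side would be $o(\ell^3)$ as $t\to1$. Hence $\theta(1)$ is discontinuous.

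\end{document}
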